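\documentclass[a4paper,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BN}{\mathsf{B}_N}
\newcommand{\GN}{\mathsf{G}_N}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Hrate}{\mathcal{H}_{X|Y}}
\newcommand{\Arikan}{Ar\i kan}
\newcommand{\Sasoglu}{\c{S}a\c{s}o\u{g}lu}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}

\title{A Short Proof of Polarization for Processes with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of \Sasoglu\ and Tal that
$\psi$-mixing processes polarize under \Arikan's transform. The proof
rests on one observation: three consecutive `plus' steps create a
repetition code across four well-separated blocks, and hence reduce the
conditional entropy to at most roughly its square. The original
hypothesis $\psi_0<\infty$ is not needed for this. Under that
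hypothesis, we also derive in full the polarization rate of roughly
$2^{-\sqrt N}$ for the \emph{low-entropy} indices.
\end{abstract}

\section{Introduction}

\Arikan's polar transform~\cite{Arikan} turns independent copies of a
noisy bit into bits of which almost all are either nearly determined or
nearly uniform, given the observations and the preceding bits. It does so
by repeatedly merging two adjacent blocks. Each merge has a `minus'
branch, which asks for the sum of two bits, and a `plus' branch, which
asks for one of them once the sum is known. When the source or the channel
has memory, the two blocks are dependent, and this dependence does not fade
as they grow: they always share a boundary.

Polarization with memory was first proved in~\cite[Chapter~5]{Thesis}, for
a class of processes with finite memory. \Sasoglu\ and Tal~\cite{ST}
extended it to all $\psi$-mixing processes with finite $\psi_0$, and showed
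that the low-entropy indices polarize fast. Their proof of polarization
bounds from below the entropy gained in a minus step. To this end, they
show that the two merged bits are nearly conditionally independent for
most indices, replace them by conditionally independent surrogates, bound
the resulting error, rule out synchronized erasures in the two blocks, and
apply a quantitative inequality for the entropy of a sum. The later proofs
for hidden Markov models in~\cite{TPFV,Periodic} also bound the gain of a
minus step, after conditioning on the states at the block boundaries.

Our proof uses none of these steps, because it never has to quantify the
effect of a shared boundary. We look instead at a run of plus steps. Such
a run forms a repetition code across many blocks, and an estimator of the
repeated bit is free to ignore every second block. The remaining blocks are
far apart, so the mixing assumption applies to them directly. This yields
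the inequality $H_{n+3}\le\psi_N^3H_n^2$ after three plus steps, and
polarization follows on letting $n\to\infty$.

The closest precedent is the proof of \emph{memoryless} polarization by
\Sasoglu, Telatar, and \Arikan~\cite[Lemma~2]{STA}, from which we take the
idea of waiting for a run of plus steps. There, each such step squares the
Bhattacharyya parameter $Z$. With memory, the corresponding bound is
$\psi_0Z^2$~\cite[Section~VI]{ST}, which gives no decrease when
$Z\ge1/\psi_0$. What we add is that skipping blocks replaces $\psi_0$ by a
constant tending to~$1$. Skipping blocks to weaken dependence is itself a
classical device, going back to Bernstein~\cite{Bernstein}. The entropy
supermartingale, and the bounding of $Z$ by comparison with a product
distribution, are as in~\cite{ST}. Our passage from polarization to fast
polarization is a condensed form of the known route~\cite{ST,AT,Tal}. We
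prove each of these ingredients below.

\section{Setting}

Throughout, $T_t=(X_t,Y_t)$, $t\in\mathbb{Z}$, is a stationary process
with $X_t\in\{0,1\}$ and $Y_t$ in a finite alphabet. Bits are added
modulo~$2$, and logarithms are to base~$2$. The process is
\emph{$\psi$-mixing} if there are constants $\psi_k\in[1,\infty]$,
decreasing to $1$ as $k\to\infty$, for which
\begin{equation}
\label{eq:mixing}
\Pr(E\cap F)\le\psi_k\Pr(E)\Pr(F)\;,\qquad
E\in\sigma(T_{-\infty}^0)\;,\quad F\in\sigma(T_{k+1}^\infty)\;.
\end{equation}
Here `decreasing' is meant weakly, and \eqref{eq:mixing} imposes nothing
when $\psi_k=\infty$. If also $\psi_0<\infty$, then following~\cite{ST} we
call the process \emph{promptly $\psi$-mixing}.

For $N=2^n$, the polar transform of $X_1^N$ is $U_1^N=X_1^N\BN\GN$. Here
$\BN$ is the bit-reversal permutation matrix and
$\GN=\big(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\big)^{\otimes n}$.
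We write
\[
\Hrate=\lim_{N\to\infty}\frac1N H(X_1^N|Y_1^N)
\]
for the conditional entropy rate, which exists since it is the difference
of the entropy rates of two stationary processes.

For a bit $A$ and a finite-valued $C$, the Bhattacharyya parameter is
\begin{equation}
\label{eq:Z}
Z(A|C)=2\sum_c\sqrt{p_{A,C}(0,c)\,p_{A,C}(1,c)}
=\sum_{a,c}\sqrt{p_{A,C}(a,c)\,p_{A,C}(a+1,c)}\;.
\end{equation}
Every such pair satisfies~\cite[Lemma~1]{ShuvalTal}
\begin{equation}
\label{eq:HZ}
Z(A|C)^2\le H(A|C)\le Z(A|C)\;.
\end{equation}
This is the elementary bound $4x(1-x)\le h_2(x)\le2\sqrt{x(1-x)}$ on the
binary entropy function, averaged over $C$, together with Jensen's
inequality on the left.

\section{Main Results}

We prove the following two statements, which are Theorems~1 and~2
of~\cite{ST}.\footnote{The ranges $\epsilon<1$ and $\beta\ge0$ are left
implicit in~\cite{ST}. We do not revisit the periodic counterexample given
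there, nor the conjecture on fast polarization of the high-entropy set.}
The first is stated there for promptly $\psi$-mixing processes only.

\begin{theo}[Polarization]
\label{thm:weak}
If $(X_t,Y_t)$ is $\psi$-mixing and $0<\epsilon<1$, then
\begin{align*}
\lim_{N\to\infty}\frac1N
\big|\big\{i:H(U_i|U_1^{i-1},Y_1^N)>1-\epsilon\big\}\big|&=\Hrate\;,\\
\lim_{N\to\infty}\frac1N
\big|\big\{i:H(U_i|U_1^{i-1},Y_1^N)<\epsilon\big\}\big|&=1-\Hrate\;.
\end{align*}
\end{theo}

\begin{theo}[Fast polarization of the low-entropy set]
\label{thm:strong}
If $(X_t,Y_t)$ is promptly $\psi$-mixing and $0\le\beta<1/2$, then
\[
\lim_{N\to\infty}\frac1N
\big|\big\{i:Z(U_i|U_1^{i-1},Y_1^N)<2^{-N^\beta}\big\}\big|=1-\Hrate\;.
\]
\end{theo}

Theorem~\ref{thm:weak} does cover processes that are not promptly
$\psi$-mixing. For example, let $W_t$ be i.i.d.\ and uniform on $[0,1]$,
let $X_t$ be the indicator of $W_t<W_{t+1}$, and let $Y_t$ be constant. We
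may take $\psi_k=1$ for all $k\ge1$. However, the events
$E=\{X_{1-m}=\dots=X_0=1\}$ and $F=\{X_1=\dots=X_m=0\}$ each have
probability $1/(m+1)!$, while $\Pr(E\cap F)=\binom{2m}{m}/(2m+1)!$. This
forces $\psi_0\ge(m+1)^2/(2m+1)$ for every $m$.

\section{Notation}

Label the index $i\in\{1,\dots,N\}$ by the string $\bb\in\{0,1\}^n$ that
represents $i-1$ in binary, and put
\[
H^\bb=H(U_i|U_1^{i-1},Y_1^N)\;,\qquad Z^\bb=Z(U_i|U_1^{i-1},Y_1^N)\;.
\]
Draw independent fair bits $B_1,B_2,\dots$, and set $H_n=H^{B_1\dots B_n}$
and $Z_n=Z^{B_1\dots B_n}$. The fractions in the two theorems are then
$\Pr(H_n>1-\epsilon)$, $\Pr(H_n<\epsilon)$, and $\Pr(Z_n<2^{-N^\beta})$.

We will need several blocks at once. With $\bb$ fixed, let \emph{block}
$j$ consist of the times $(j-1)N+1,\dots,jN$, and apply the polar transform
to the $X$'s of this block. Denote by $U^{(j)}$ the $i$th transformed bit.
Denote by $Q^{(j)}$ the accompanying observation, namely the first $i-1$
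transformed bits and the $Y$'s of the block. By stationarity, all the pairs
$(U^{(j)},Q^{(j)})$ have the same distribution, which we call $p$. Their
conditional entropy is $H^\bb$ and their Bhattacharyya parameter is
$Z^\bb$.

If two adjacent blocks have transforms $U_1^N$ and $V_1^N$, then their union
has transform $(U_1+V_1,V_1,\dots,U_N+V_N,V_N)$; see
\cite[Section~VII]{Arikan}. Thus, on the union of blocks $1$ and $2$, and
up to a one-to-one relabeling of the observation,
\begin{equation}
\label{eq:recursion}
\begin{aligned}
&\text{index $\bb0$ (minus) has bit } U^{(1)}+U^{(2)}
&&\text{and observation } (Q^{(1)},Q^{(2)})\;,\\
&\text{index $\bb1$ (plus) has bit } U^{(2)}
&&\text{and observation } (Q^{(1)},Q^{(2)},U^{(1)}+U^{(2)})\;.
\end{aligned}
\end{equation}
The same holds for blocks $3$ and $4$, and so on.

Finally, let $J$ be a finite set of blocks, any two of which have at least
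$k$ symbols between them, where $\psi_k<\infty$. Let $P_J$ be the joint
distribution of $(U^{(j)},Q^{(j)})_{j\in J}$. Splitting off one block at a
time by \eqref{eq:mixing} and stationarity gives
\begin{equation}
\label{eq:product}
P_J(\mathbf u,\mathbf q)\le\psi_k^{|J|-1}\prod_{j\in J}p(u_j,q_j)\;.
\end{equation}

\section{Proof of Theorem~\ref{thm:weak}}

We begin with a bound for repetition codes. Informally, if all sums of
pairs of the bits $U^{(j)}$, $j\in J$, are known, then only two candidates
for these bits remain, and the candidates disagree in every block.

\begin{lemm}
\label{lem:repetition}
Let $J$ and $k$ be as in \eqref{eq:product}, let $\ell=\max J$, and let
$D_J=(Q^{(j)},U^{(j)}+U^{(\ell)})_{j\in J}$. Then
\[
Z(U^{(\ell)}|D_J)\le\psi_k^{|J|-1}\,(Z^\bb)^{|J|}\;.
\]
\end{lemm}

\begin{IEEEproof}
The pair $(U^{(\ell)},D_J)$ is a one-to-one function of
$(U^{(j)},Q^{(j)})_{j\in J}$. Flipping $U^{(\ell)}$ while holding $D_J$
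fixed corresponds to flipping every $U^{(j)}$, $j\in J$. Hence, by
\eqref{eq:Z} and \eqref{eq:product},
\[
Z(U^{(\ell)}|D_J)
=\sum_{\mathbf u,\mathbf q}
\sqrt{P_J(\mathbf u,\mathbf q)\,P_J(\mathbf u+\mathbf 1,\mathbf q)}
\le\psi_k^{|J|-1}\prod_{j\in J}\sum_{u_j,q_j}
\sqrt{p(u_j,q_j)\,p(u_j+1,q_j)}\;.
\]
Each factor in the product equals $Z^\bb$.
\end{IEEEproof}

The next lemma is the key step. Of the three plus steps in it, the first
serves only to open gaps between the blocks that we use.

\begin{lemm}
\label{lem:three}
If $\bb\in\{0,1\}^n$, $N=2^n$, and $\psi_N<\infty$, then
$H^{\bb111}\le\psi_N^3\,(H^\bb)^2$.
\end{lemm}

\begin{IEEEproof}
Apply \eqref{eq:recursion} three times to blocks $1,\dots,8$. The first
plus step keeps the bits $U^{(2)},U^{(4)},U^{(6)},U^{(8)}$. The second
keeps $U^{(4)},U^{(8)}$, and reveals $U^{(2)}+U^{(4)}$ and
$U^{(6)}+U^{(8)}$. The third keeps $U^{(8)}$, and reveals
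$U^{(4)}+U^{(8)}$. So the bit of index $\bb111$ is $U^{(8)}$, and its
observation, which also contains every $Q^{(j)}$, determines $D_J$ for
$J=\{2,4,6,8\}$. Any two of these four blocks have at least $N$ symbols
between them. Therefore
\[
H^{\bb111}\le H(U^{(8)}|D_J)\le Z(U^{(8)}|D_J)
\le\psi_N^3\,(Z^\bb)^4\le\psi_N^3\,(H^\bb)^2\;.
\]
The first inequality holds because discarding information cannot lower
entropy, the third is Lemma~\ref{lem:repetition}, and the other two are
\eqref{eq:HZ}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:weak}]
By \eqref{eq:recursion} and the chain rule,
\[
H^{\bb0}+H^{\bb1}=H(U^{(1)},U^{(2)}|Q^{(1)},Q^{(2)})\le2H^\bb\;.
\]
Thus $H_n$ is a $[0,1]$-valued supermartingale, and so it converges almost
surely to a limit $H_\infty\in[0,1]$.

Almost surely, $B_{n+1}=B_{n+2}=B_{n+3}=1$ for infinitely many $n$. For all
large such $n$, Lemma~\ref{lem:three} gives $H_{n+3}\le\psi_N^3H_n^2$.
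Since $\psi_N\to1$, passing to the limit along these $n$ yields
\[
H_\infty\le H_\infty^2\;.
\]
Hence $H_\infty\in\{0,1\}$ almost surely.

The transform is invertible, so the chain rule gives
$E[H_n]=\frac1NH(X_1^N|Y_1^N)$. By bounded convergence,
$\Pr(H_\infty=1)=E[H_\infty]=\Hrate$. The indicators of $H_n>1-\epsilon$
and of $H_n<\epsilon$ converge almost surely to $H_\infty$ and to
$1-H_\infty$, respectively. Taking expectations proves the theorem.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:strong}}

We now assume $\psi_0<\infty$, so that \eqref{eq:product} applies to the
adjacent blocks $J=\{1,2\}$, with $k=0$. For the plus step,
Lemma~\ref{lem:repetition} gives
\begin{equation}
\label{eq:plus}
Z^{\bb1}\le\psi_0\,(Z^\bb)^2\;.
\end{equation}
For the minus step, abbreviate $a_u=p(u,q_1)$ and $c_u=p(u,q_2)$. Using
\eqref{eq:product} and then $\sqrt{x+y}\le\sqrt x+\sqrt y$ on each factor,
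\begin{align}
Z^{\bb0}
&\le2\psi_0\sum_{q_1,q_2}\sqrt{(a_0c_0+a_1c_1)(a_0c_1+a_1c_0)}\notag\\
&\le2\psi_0\sum_{q_1,q_2}
\Big[(a_0+a_1)\sqrt{c_0c_1}+(c_0+c_1)\sqrt{a_0a_1}\Big]
=2\psi_0\,Z^\bb\;.\label{eq:minus}
\end{align}

Consider first the event $H_\infty=0$, on which $Z_n\to0$ by
\eqref{eq:HZ}. We claim that almost surely on this event,
$Z_n<2^{-N^\beta}$ for all large $n$. If some $Z_n$ is zero, then so are
all later ones, by \eqref{eq:plus} and \eqref{eq:minus}. Otherwise,
$L_n=-\log Z_n$ is finite and tends to infinity. With
$\kappa=\log(2\psi_0)>0$, the same two bounds give, for all large $n$,
\[
L_{n+1}\ge2^{B_{n+1}}L_n-\kappa\ge2^{B_{n+1}}L_n\,(1-\kappa/L_n)\;.
\]
Taking logarithms, $\log L_{n+1}-\log L_n\ge B_{n+1}-o(1)$. We sum over $n$
and apply the strong law of large numbers to get, almost surely,
\[
\liminf_{n\to\infty}\frac1n\log L_n
\ge\lim_{n\to\infty}\frac{B_1+\dots+B_n}{n}=\frac12>\beta\;.
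\]
Thus $L_n>2^{\beta n}=N^\beta$ for all large $n$, as claimed.

On the event $H_\infty=1$ we have $Z_n\ge H_n\to1$, whereas
$2^{-N^\beta}\le1/2$. Altogether, the indicator of $Z_n<2^{-N^\beta}$
converges almost surely to $1-H_\infty$. Its expectation therefore
converges to $1-\Hrate$, which is the assertion of
Theorem~\ref{thm:strong}.\hfill\IEEEQED

\end{document}
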